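# A short proof of Devyatov's theorem on equivariant deformations of threefolds with a two-torus action

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devyatov computed the equivariant first-order deformations of the affine threefolds given by lattice polyhedral divisors on $\mathbb P^1$, and proved that an explicit family over an affine space is formally versal. We give an elementary proof of both results. It classifies the equivariant deformations over every Artinian base: they are tuples of monic polynomials, up to Möbius substitutions.

## 1. Introduction

Let $T$ be a two-dimensional complex torus with character lattice $M$ and dual lattice $N$. Let $\sigma\subset N_{\mathbb Q}$ be a pointed two-dimensional polyhedral cone, and put $S=\sigma^\vee\cap M$. Let $\mathcal D=\sum_p\Delta_p\otimes p$ be a proper polyhedral divisor on $\mathbb P^1$, in the sense of Altmann and Hausen [AH], with lattice vertices. That is, the $\Delta_p$ are nonempty polyhedra with tail cone $\sigma$ and vertices in $N$, almost all equal to $\sigma$, and $\sum_p\Delta_p\subsetneq\sigma$. Put

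$$\mathcal D(u)=\sum_p\min\langle u,\Delta_p\rangle\,p,\qquad A=\bigoplus_{u\in S}H^0(\mathbb P^1,\mathcal O(\mathcal D(u)))\,\chi^u,\qquad X=\operatorname{Spec}A.$$

Let $\ell_p$ be the total lattice length of the compact edges of $\Delta_p$, and let $\ell=\sum_p\ell_p$. Call $p$ *essential* if $\ell_p>0$, and let $r$ be the number of essential points.

**Theorem A** (Devyatov [D, Theorem 1.1 and Chapter 6]).

1. *The space of equivariant first-order deformations of $X$ has dimension*
$$\dim T^1(X)_0=\max(0,r-3)+\sum_{p\text{ essential}}(\ell_p-1).$$
2. *The family over $\mathbb A^\ell$ described in §2 is formally versal among $T$-equivariant deformations of $X$. In particular, its Kodaira–Spencer map is onto $T^1(X)_0$, and equivariant deformations are unobstructed.*

**Previous work.** Deformations from Minkowski decompositions go back to Altmann [A1] for toric varieties, and to Ilten and Vollmert [IV] in complexity one. Versality theorems for toric varieties are due to Altmann [A2], Altmann–Constantinescu–Filip [ACF] and Filip [F]. Like us, Filip argues directly over Artinian rings, but he uses the grading by a torus with a dense orbit, which is not available for general $X$.

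The only proof of Theorem A known to me is that of [D], where it takes up Chapters 2–4 and 6. It expresses $T^1$ by Schlessinger's formula on a smooth open subset, applies the Leray spectral sequence, and computes the terms with Čech cochains on a specially built cover. It then traces the Kodaira–Spencer map through these identifications and appeals to the existence of a hull.

**What is new.** Our proof uses none of these steps, and no result of [D]. The graded pieces of $A$ have bases in geometric progression $g,gt,\dots,gt^d$. We show that this persists in every deformation, with a single ratio for all degrees (Lemma 1). The initial terms then form a piecewise linear function of the degree, whose bends are the parameters of the family.

This yields Theorem B in §2, which also describes all isomorphisms between deformations. As far as I know, that description is new. Both parts of Theorem A follow from Theorem B in a few lines.

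**Conventions and inputs.** Unless stated otherwise, $R$ is a local Artinian $\mathbb C$-algebra with maximal ideal $\mathfrak m$ and residue field $\mathbb C$. "Reduction" means reduction modulo $\mathfrak m$.

An (equivariant) *deformation* over $R$ is a flat $M$-graded $R$-algebra $\mathcal A$, with $R$ in degree $0$, together with a graded identification $\mathcal A/\mathfrak m\mathcal A=A$. Isomorphisms of deformations are graded and reduce to the identity. As usual, $T^1(X)_0$ is the space of isomorphism classes over $\mathbb C[\varepsilon]/(\varepsilon^2)$, and Kodaira–Spencer maps are linear.

Apart from this and Gordan's lemma, we use only the following form of Nakayama's lemma [St, Tag 051F].

> **(N)** If $E$ is a flat $R$-module, then elements of $E$ whose reductions form a basis of $E/\mathfrak mE$ form a basis of $E$.

## 2. The family

### A normal form for $A$

Put $d(u)=\deg\mathcal D(u)$. Since $\sum\Delta_p\subset\sigma\setminus\{0\}$, we have $d\ge0$ on $\sigma^\vee$ and $d>0$ on its interior. Choose a coordinate $t$ on $\mathbb P^1$ such that $\infty$ is not essential.

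The inner normals to the compact edges of the $\Delta_p$ are finitely many rays in the interior of $\sigma^\vee$. They cut $\sigma^\vee$ into consecutive closed cones $C_0,\dots,C_s$, the *chambers*. We use the following notation.

- $\rho_i=C_{i-1}\cap C_i$ is the $i$-th ray.
- $e_i\in N$ is the primitive vector that vanishes on $\rho_i$ and is nonnegative on $C_i$.
- $n_{i,p}$ is the lattice length of the edge of $\Delta_p$ normal to $\rho_i$, or $0$ if there is none.
- $v_p$ is the vertex of $\Delta_p$ at which all $u\in C_0$ attain their minimum.

As $u$ crosses $\rho_i$ into $C_i$, the minimizing vertex of $\Delta_p$ moves by $-n_{i,p}e_i$. Writing $a_+=\max(a,0)$, we get

$$\min\langle u,\Delta_p\rangle=\langle u,v_p\rangle-\sum_i n_{i,p}\langle u,e_i\rangle_+ .$$

Put $v=\sum_pv_p$, $f_i=\prod_{p\ne\infty}(t-p)^{n_{i,p}}$ and $n_i=\deg f_i$. Then $\sum n_i=\ell$, the roots of $f_1\cdots f_s$ are the essential points, and

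$$d(u)=\langle u,v\rangle-\sum_i n_i\langle u,e_i\rangle_+ .$$

For any tuple $F=(F_1,\dots,F_s)$ write $F^{[u]}=\prod_iF_i^{\langle u,e_i\rangle_+}$.

Apply the automorphism of $\mathbb C(t)[M]$ that multiplies $\chi^u$ by $\prod_{p\ne\infty}(t-p)^{\langle u,v_p\rangle}$. The coefficients of $\chi^u$ in $A$ become the polynomials of degree at most $\langle u,v\rangle$ that are divisible by $f^{[u]}$. So we may assume

$$A_u=f^{[u]}\,\mathbb C[t]_{\le d(u)}\,\chi^u ,$$

where the subscript bounds the degree.

### Varying the polynomials

Let $R$ be any $\mathbb C$-algebra, and let $F_i\in R[t]$ be monic of degree $n_i$. Define

$$A(F)=\bigoplus_{u\in S}F^{[u]}\,R[t]_{\le d(u)}\,\chi^u\ \subset R[t][M].$$

This is a subalgebra, because $F^{[u+u']}$ divides $F^{[u]}F^{[u']}$ and the degree bound $\langle u,v\rangle$ is linear. It is free over $R$, and its formation commutes with base change. Also

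$$A(F)_u\,A(F)_{u'}=A(F)_{u+u'}\quad\text{if $u,u'$ lie in one chamber},\tag{1}$$

so $A(F)$ is finitely generated by Gordan's lemma.

Taking the $\ell$ lower coefficients of the $F_i$ to be indeterminates gives a flat family over $\mathbb A^\ell$, with fibre $X$ at $F=f$. This is exactly the family of [D, §6.1], where the primitive polyhedra are $\Xi_i=\sigma+[0,-e_i]$ and $F^{[u]}$ is called $P_u$.

### Möbius substitutions

From now on $R$ is Artinian. Let $H(R)$ be the set of tuples $F$ as above that reduce to $f$, and let $G(R)=\ker(GL_2(R)\to GL_2(\mathbb C))$. For $\gamma=(\gamma_{ij})\in G(R)$ put

$$J_\gamma=\gamma_{21}t+\gamma_{22}\in R[t]^\times,\qquad \gamma(t)=(\gamma_{11}t+\gamma_{12})/J_\gamma .$$

Linear changes of variables preserve the binary forms of degree $a$, so

$$J_\gamma^{\,a}\,R[\gamma(t)]_{\le a}=R[t]_{\le a}.\tag{2}$$

Let $F_i^\gamma$ be $J_\gamma^{n_i}F_i(\gamma(t))$ divided by its leading coefficient, which lies in $1+\mathfrak m$. This defines an action of $G(R)$ on $H(R)$, and (2) gives

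$$J_\gamma^{\langle u,v\rangle}\,F^{[u]}(\gamma(t))\,R[\gamma(t)]_{\le d(u)}=(F^\gamma)^{[u]}\,R[t]_{\le d(u)}.\tag{3}$$

**Theorem B.**

1. *Every deformation over $R$ is isomorphic to $A(F)$ for some $F\in H(R)$.*
2. *For $F,F'\in H(R)$, the isomorphisms of deformations $A(F)\to A(F')$ are exactly the substitutions*
$$t\mapsto\gamma(t),\qquad\chi^u\mapsto\lambda(u)\,J_\gamma^{\langle u,v\rangle}\chi^u,$$
*where $\gamma\in G(R)$, $\lambda\in\operatorname{Hom}(M,1+\mathfrak m)$ and $F^\gamma=F'$.*

*In particular, the equivariant deformation functor of $X$ is $R\mapsto H(R)/G(R)$.*

## 3. Two lemmas

Let $K$ be a flat $R$-algebra with $K/\mathfrak mK=\mathbb C(t)$. Every element of $K$ with nonzero reduction is a unit.

- A *coordinate* is an element $\tau\in K$ that reduces to $t$.
- A *$\tau$-progression* is a submodule $gR[\tau]_{\le a}$ with $g\in K^\times$ and $a\ge0$.
- A submodule $U\subset K$ is a *lift* of its image $\overline U\subset\mathbb C(t)$ if it is spanned by finitely many elements with linearly independent reductions.

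Progressions are lifts. By (N), a lift is a free direct summand of $K$, and the powers of a coordinate are linearly independent over $R$. Looking at $g$ and $g\tau^a$, we see that

$$gR[\tau]_{\le a}\subset R[\tau]_{\le a+n}\quad\Longrightarrow\quad g\in R[\tau]_{\le n}.\tag{4}$$

In particular, for fixed $\tau$, a progression determines $g$ up to $R^\times$.

**Lemma 1.**

(a) *A $\tau$-progression of rank at least $2$ is a $\tau'$-progression if and only if $\tau'=\gamma(\tau)$ for some $\gamma\in G(R)$.*

(b) *Let $V,W\subset K$ be lifts of $t$-progressions of dimension at least $2$. Suppose that the span $VW$ of their products is also a lift. Then $V$ and $W$ are $\tau$-progressions for a common coordinate $\tau$.*

Part (b) resembles the linear Vosper theorem of Bachoc, Serra and Zémor for field extensions [BSZ], which we do not use. Its proof is an explicit form of the classical argument that $\mathbb P^1$ and its line bundles are rigid.

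*Proof.* The "if" in (a) is (2). For the rest we use induction on the length of $R$, the case $R=\mathbb C$ being trivial. Choose $0\ne\varepsilon\in\mathfrak m$ with $\mathfrak m\varepsilon=0$. The hypotheses pass to $K/\varepsilon K$ over $R/(\varepsilon)$. For $y\in\mathbb C(t)$ the element $\varepsilon y\in K$ is well defined. Since a lift $U$ is a direct summand of the free module $K$,

$$\varepsilon y\in U\iff y\in\overline U.\tag{5}$$

(a) By induction and the "if" part, we may assume $\tau'=\tau+\varepsilon\theta$ with $\theta\in\mathbb C(t)$. We have $gR[\tau']_{\le a}=R[\tau]_{\le a}$ for some unit $g$ and some $a\ge1$. By (4) modulo $\varepsilon$, we may scale $g$ so that $g=1+\varepsilon c$. Then

$$g\tau'^{\,i}=\tau^i+\varepsilon q_i,\qquad q_i=ct^i+i\theta t^{i-1}.$$

By (5), $q_i\in\mathbb C[t]_{\le a}$ for $0\le i\le a$. Now $q_{i+1}-tq_i=\theta t^i$. Taking $i=0$ shows that $\theta$ is a polynomial, and taking $i=a-1$ shows that $\deg\theta\le2$. For $\theta=\theta_0+\theta_1t+\theta_2t^2$ we have

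$$\tau+\varepsilon\theta=\frac{(1+\varepsilon\theta_1)\tau+\varepsilon\theta_0}{1-\varepsilon\theta_2\tau}.\tag{6}$$

(b) By induction, after dividing $V$ and $W$ by units, there is a coordinate $\tau$ such that $V$ and $W$ have bases

$$y_i=\tau^i(1+\varepsilon\alpha_i)\quad(0\le i\le a),\qquad z_j=\tau^j(1+\varepsilon\beta_j)\quad(0\le j\le b),$$

with $a,b\ge1$ and $\alpha_i,\beta_j\in\mathbb C(t)$. Put $\delta_i=\alpha_{i+1}-\alpha_i$ and $\eta_j=\beta_{j+1}-\beta_j$. The element

$$y_{i+1}z_j-y_iz_{j+1}=\varepsilon\, t^{i+j+1}(\delta_i-\eta_j)$$

lies in $VW$. So (5) gives

$$t^{i+j+1}(\delta_i-\eta_j)\in\mathbb C[t]_{\le a+b}\qquad(0\le i<a,\ 0\le j<b).\tag{7}$$

For any $\alpha,\beta,\theta\in\mathbb C(t)$ we may multiply $V$, $W$, $\tau$ by $1+\varepsilon\alpha$, $1+\varepsilon\beta$, $1-\varepsilon\theta$, respectively. This replaces $\alpha_i$ by $\alpha_i+\alpha+i\theta$ and $\beta_j$ by $\beta_j+\beta+j\theta$.

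Let $O\subset\mathbb C(t)$ be the ring of functions regular at $0$, and let $P=\mathbb C[t^{-1}]$. Then $\mathbb C(t)=t^{-1}P\oplus O$. Choose the $t^{-1}P$-components of $\theta,\alpha,\beta$ to achieve the first condition below, and their $O$-components to achieve the second:

$$\delta_0,\ \alpha_0,\ \beta_0\in O,\qquad\qquad \delta_{a-1},\ \alpha_a,\ \beta_b\in P.$$

Now (7) with $i=0$ gives $\eta_j\in t^{-j-1}O$, and then (7) with $j=0$ gives $\delta_i\in t^{-i-1}O$. Summing upward from $\alpha_0$ and $\beta_0$,

$$\alpha_i\in t^{-i}O,\qquad\beta_j\in t^{-j}O.$$

Likewise (7) with $i=a-1$ gives $\eta_j\in t^{b-j}P$, and then (7) with $j=b-1$ gives $\delta_i\in t^{a-i}P$. Summing downward from $\alpha_a$ and $\beta_b$,

$$\alpha_i\in t^{a-i}P,\qquad\beta_j\in t^{b-j}P.$$

Hence $t^i\alpha_i\in O\cap t^aP=\mathbb C[t]_{\le a}=\overline V$. By (5), $\tau^i=y_i-\varepsilon t^i\alpha_i$ lies in $V$, so $V=R[\tau]_{\le a}$ by (N). In the same way $W=R[\tau]_{\le b}$. ∎

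The second lemma is the familiar description of a piecewise linear function by its bends.

**Lemma 2.** *Let $\Gamma$ be an abelian group, and let $g:S\to\Gamma$ satisfy $g_{u+u'}=g_ug_{u'}$ whenever $u,u'$ lie in one chamber. Then $g_u=h(u)\,\phi^{[u]}$ for a unique homomorphism $h:M\to\Gamma$ and a unique $\phi\in\Gamma^s$.*

*Proof.* The monoid $C_i\cap M$ generates $M$, so $g$ agrees on it with a unique homomorphism $h_i:M\to\Gamma$. The formula is equivalent to the conditions $h=h_0$ and $h_i/h_{i-1}=\phi_i^{\langle\,\cdot\,,e_i\rangle}$ for all $i$. The quotient $h_i/h_{i-1}$ is trivial on $\rho_i\cap M$, which generates the kernel of the surjection $e_i:M\to\mathbb Z$. So exactly one $\phi_i$ satisfies this condition. ∎

## 4. Proof of Theorem B

Let $\mathcal A$ be a deformation over $R$.

**Step 1: localize.** As in [AH] over a field, we pass to homogeneous fractions. Let $\Sigma\subset\mathcal A$ be the set of homogeneous elements with nonzero reduction. Since $A$ is a domain, (N) shows that multiplication by such an element carries an $R$-basis of $\mathcal A$ to part of a basis. Thus $\mathcal A\subset\Sigma^{-1}\mathcal A$.

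The graded algebra $\Sigma^{-1}\mathcal A$ is flat over $R$. Its reduction is $\mathbb C(t)[M]$, because $S$ generates $M$ and $d(u)\ge1$ for some $u$. So its degree-zero part $K$ is an algebra as in §3.

Choose homogeneous preimages $x^u$ of $\chi^u$ for $u$ in a basis of $M$. They are units, and we extend $u\mapsto x^u$ multiplicatively to $M$. Then $\Sigma^{-1}\mathcal A=\bigoplus_{u\in M}Kx^u$. Applying (N) to each $\mathcal A_u$ gives

$$\mathcal A=\bigoplus_{u\in S}V_u\,x^u,\qquad\text{where $V_u\subset K$ is a lift of }f^{[u]}\mathbb C[t]_{\le d(u)}.$$

We always have $V_uV_{u'}\subset V_{u+u'}$. By (1) for $A$, and (N),

$$V_uV_{u'}=V_{u+u'}\quad\text{if $u,u'$ lie in one chamber}.\tag{8}$$

**Step 2: find the coordinate.** For $d(u)\ge1$, let $\Omega_u$ be the set of coordinates $\tau$ for which $V_u$ is a $\tau$-progression. If two such degrees $u,u'$ lie in one chamber, then $\Omega_u$ meets $\Omega_{u'}$ by (8) and Lemma 1(b). Both sets are $G(R)$-orbits by Lemma 1(a), so they are equal.

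Consecutive chambers share a lattice point in the interior of $\sigma^\vee$, where $d\ge1$. Hence all the $\Omega_u$ coincide; fix $\tau$ in this set. If $d(u)=0$, then $V_u$ has rank one and is a $\tau$-progression too. Thus

$$V_u=g_u\,R[\tau]_{\le d(u)}\qquad\text{for all }u\in S,$$

with well-defined classes $g_u\in K^\times/R^\times$.

**Step 3: find the bends.** By (8) and Lemma 2, $g_u=h(u)\phi^{[u]}$ in $K^\times/R^\times$. The image of $g_u$ in $\mathbb C(t)^\times/\mathbb C^\times$ is $f^{[u]}$. By the uniqueness in Lemma 2, the images of $h$ and $\phi_i$ there are $1$ and $f_i$.

So we may represent $h$ by a homomorphism $M\to1+\mathfrak mK$, and $\phi_i$ by an element of $K$ that reduces to $f_i$. After replacing $x^u$ by $h(u)x^u$, we have

$$V_u=\phi^{[u]}\,R[\tau]_{\le d(u)}.$$

**Step 4: the bends are polynomials.** Fix $i$. Choose $w\in M$ with $\langle w,e_i\rangle=1$. Choose $u_0\in\rho_i\cap M$ so far from the origin that $u=u_0+w\in C_i$ and $u'=u_0-w\in C_{i-1}$. For $j\ne i$, the form $e_j$ does not change sign on $C_{i-1}\cup C_i$. Therefore

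$$\phi^{[u]}\phi^{[u']}=\phi_i\,\phi^{[u+u']},\qquad d(u+u')=d(u)+d(u')+n_i .$$

The inclusion $V_uV_{u'}\subset V_{u+u'}$ and (4) now give $\phi_i\in R[\tau]_{\le n_i}$. The coefficient of $\tau^{n_i}$ in $\phi_i$ reduces to $1$. Dividing by it, we get $\phi_i=F_i(\tau)$ with $F\in H(R)$.

The substitution $t\mapsto\tau$, $\chi^u\mapsto x^u$ is then an isomorphism of deformations $A(F)\to\mathcal A$. This proves part 1.

**Step 5: isomorphisms.** The substitutions listed in part 2 are isomorphisms, by (3).

Conversely, let $K$ be $R[t]$ with all polynomials of nonzero reduction inverted. By (N), the localization of Step 1 is $K[M]$ for both $A(F)$ and $A(F')$. An isomorphism $A(F)\to A(F')$ therefore extends to $K[M]$. It sends $t$ to a coordinate $\tau$ and $\chi^u$ to $h(u)\chi^u$, for a homomorphism $h:M\to1+\mathfrak mK$. Thus

$$h(u)\,F^{[u]}(\tau)\,R[\tau]_{\le d(u)}=F'^{[u]}\,R[t]_{\le d(u)}\qquad(u\in S).$$

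Lemma 1(a) gives $\tau=\gamma(t)$ for some $\gamma\in G(R)$. Put $\lambda(u)=h(u)J_\gamma^{-\langle u,v\rangle}$. By (3) and (4),

$$\lambda(u)\,(F^\gamma)^{[u]}=F'^{[u]}\quad\text{in }K^\times/R^\times .$$

By the uniqueness in Lemma 2, $\lambda$ takes values in $R^\times$, hence in $1+\mathfrak m$, and $F_i^\gamma\in R^\times F'_i$. Both polynomials are monic, so $F^\gamma=F'$. ∎

## 5. Proof of Theorem A

**Dimension.** Take $R=\mathbb C[\varepsilon]/(\varepsilon^2)$. Writing $F_i=f_i+\varepsilon q_i$ with $\deg q_i<n_i$ identifies $H(R)$, the tangent space of $\mathbb A^\ell$ at $f$, with $\bigoplus_i\mathbb C[t]/(f_i)$. By Theorem B, the Kodaira–Spencer map $H(R)\to T^1(X)_0$ is surjective, and its kernel is the $G(R)$-orbit of $f$.

For $\gamma\in G(R)$ we have $\gamma(t)=t+\varepsilon\theta$ with $\theta\in\mathbb C[t]_{\le2}$, and every such $\theta$ occurs by (6). The polynomial $f_i^\gamma$ is $f_i+\varepsilon\theta\,\partial_tf_i$ times an element of $1+\varepsilon\mathbb C[t]$. So the orbit is the image of the linear map

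$$\mathbb C[t]_{\le2}\longrightarrow\bigoplus_i\mathbb C[t]/(f_i),\qquad\theta\longmapsto(\theta\,\partial_tf_i)_i .$$

Now $f_i$ divides $\theta\,\partial_tf_i$ exactly when $\theta$ vanishes at every root of $f_i$. So $\theta$ maps to zero exactly when it vanishes at all $r$ essential points, and the map has rank $\min(r,3)$. Hence

$$\dim T^1(X)_0=\ell-\min(r,3)=\max(0,r-3)+\sum_{p\text{ essential}}(\ell_p-1).$$

**Versality.** Let $R\to R'$ be a surjection of Artinian bases, and let $\mathcal A$ be a deformation over $R$. Suppose we are given $F'\in H(R')$ and an isomorphism $\psi':A(F')\to\mathcal A\otimes_RR'$. We show that the pair $(F',\psi')$ lifts to $R$.

By Theorem B(1), there is an isomorphism $\psi:A(F)\to\mathcal A$ with $F\in H(R)$. By Theorem B(2), the isomorphism $\psi'^{-1}\circ(\psi\otimes R')$ is the substitution given by a pair $(\gamma',\lambda')$ over $R'$. Lift the entries of $\gamma'$, and the values of $\lambda'$ on a basis of $M$, to get a pair $(\gamma,\lambda)$ over $R$. It defines an isomorphism $\omega:A(F)\to A(F^\gamma)$. Then $(F^\gamma,\psi\circ\omega^{-1})$ lifts $(F',\psi')$.

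Finally, take an equivariant deformation of $X$ over a pointed Noetherian base, with complete local ring $(\Lambda,\mathfrak n)$ at the marked point. Apply the lifting property successively to $\Lambda/\mathfrak n^{k+1}\to\Lambda/\mathfrak n^k$. This gives compatible tuples in $H(\Lambda/\mathfrak n^k)$, together with compatible isomorphisms. The tuples define a morphism from $\operatorname{Spf}\Lambda$ to the formal neighbourhood of $f$ in $\mathbb A^\ell$. The isomorphisms identify the given formal deformation with the pullback of our family. This is formal versality.

Every deformation over $R'$ is some $A(F')$, and it extends over $R$ by lifting the coefficients of $F'$. So there are no obstructions. ∎
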